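\documentstyle[preprint,aps]{revtex}
\tightenlines
\begin{document}
\draft
\title{\bf Semiflexible polymers on anisotropic Bethe and hypercubic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mean square end-to-end distance of a semiflexible polymer on an anisotropic Bethe lattice is obtained in closed form for every number of steps $N$. The solution yields the complete rod-to-coil scaling functions, and shows that the crossover exponent is $1/2$ rather than $1$ when a single axis is favored. We then prove that, for large $d$, the same solution describes {\em strictly self-avoiding} chains on the $d$-dimensional hypercubic lattice, with a relative error of at most $K/d^2$. The constant $K$ is independent of $N$, of the bending weight and of the anisotropy, provided that no small set of axes dominates. The power $d^{-2}$ is optimal.
\end{abstract}
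\pacs{05.50.+q; 61.41.+e}

\section{INTRODUCTION}
\label{s1}

A standard model of a stiff polymer in a good solvent is a self-avoiding walk (SAW) on the hypercubic lattice with a statistical weight $z$ for each bend. At small $z$, short chains are rods and long ones are coils. The passage between these regimes is described by
\begin{equation}
\langle R^2\rangle_N\sim N^2F(zN^{\psi}),
\label{e1}
\end{equation}
with $\psi=1$ on isotropic lattices \cite{hns85}. For ideal chains the scaling function is, after a rescaling of its argument, that of Kratky and Porod \cite{kp49},
\begin{equation}
F_0(x)=\frac{2(x-1+e^{-x})}{x^2}.
\label{e2}
\end{equation}

Stilck, Cordeiro, and do Amaral \cite{sca00} studied this problem on a Bethe lattice of coordination number $q=2d$, where bonds along $s$ of the $d$ axes carry an extra weight $y$. They found $\langle R^2\rangle_N$ for $y=1$. For $y\neq1$ they left their six-dimensional recursion unsolved. They extracted from it the amplitude at large $N$ and the term of $F$ linear in $zN$, which jumps at $y=1$.

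For chains that really avoid themselves, the crossover has been studied mostly by scaling arguments and simulations, both in isotropic \cite{han90,hsu} and in anisotropic \cite{hb15} media. Rigorous results on anisotropic SAW's without stiffness were given in Ref.~\cite{bckm00}. For flexible isotropic SAW's, the lace expansion \cite{bs85} shows that $\langle R^2\rangle_N/N$ converges for large $d$ \cite{s87}, and in fact for $d\geq5$ \cite{hs92}, and the limit has a known $1/d$ expansion \cite{cls07}. The method has been extended to attractive \cite{attr} and prudent \cite{htt22} walks, and it has been reorganized around the walk without immediate returns \cite{fh17}. We know of no such result for chains with a bending energy. In particular, we know of none which remains valid as the persistence length diverges.

In this paper we first solve the anisotropic Bethe lattice problem for all $N$, allowing a different weight on each axis. We then prove our main result: in high dimensions this solution gives $\langle R^2\rangle_N$ of the true SAW with a relative error $O(d^{-2})$, uniformly through the rod, crossover and coil regimes. The uniformity comes from a lace expansion whose elementary objects are whole straight segments, with intersections estimated in a way that does not involve their lengths.

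Section \ref{s2} contains the model and its solution on the tree, and section \ref{s3} the scaling functions. Self-avoiding chains are treated in section \ref{s4}, and section \ref{s5} is a summary. Two steps of the proof of the main result are carried out in the appendices.

\section{DEFINITION OF THE MODEL AND SOLUTION FOR THE ANISOTROPIC TREE}
\label{s2}

At each site of the tree there are two bonds along each of $d\geq2$ axes. A chain starts at the central site. It receives a factor $y_i>0$ for each bond along axis $i$ and a factor $z>0$ for each bend. We call its maximal straight pieces {\em rods}. As in Ref.~\cite{sca00}, the tree is embedded so that all rods of a chain are mutually orthogonal. Hence $R^2=\sum_jl_j^2$, where the $l_j$ are the rod lengths. Let $Z_N$ be the total weight of the $N$-step chains and $W_N$ the same sum with a factor $R^2$, so that
\begin{equation}
\langle R^2\rangle_N=W_N/Z_N .
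\label{e3}
\end{equation}

These chains correspond one to one to the walks without immediate returns on ${\bf Z}^d$. Reversing the sense of one rod of such a walk preserves its weight, so the cross terms in its $R^2$ average to zero. The two models therefore share $Z_N$ and $W_N$, for any anisotropy.

Attach a fugacity $u$ to each bond and a factor $z$ to each rod. The rods along axis $i$ have total weight
\begin{equation}
\lambda_i(u)=\frac{2zuy_i}{1-uy_i}.
\label{e4}
\end{equation}
Consecutive rods lie on different axes, so we may use the classical counting of words with no equal adjacent letters \cite{fs09}. Let $g(u)=1+z\sum_{N\geq1}Z_Nu^N$, and let $g^{(i)}$ be the part of $g$ due to chains ending on axis $i$. Then $g^{(i)}=\lambda_i(g-g^{(i)})$ and $g=1+\sum_ig^{(i)}$. With $b=1-2z$ this gives
\begin{equation}
g=\frac{1}{1-f},\qquad
f(u)=\sum_i\frac{\lambda_i}{1+\lambda_i}=\sum_i\frac{2zuy_i}{1-buy_i}.
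\label{e5}
\end{equation}
To obtain $W_N$ we mark one rod, on axis $i$, and weight it by its squared length. The parts of the chain before and after it each contribute $g-g^{(i)}=g/(1+\lambda_i)$. Thus
\begin{equation}
\sum_{N\geq1}W_Nu^N=g^2\sum_i\frac{2uy_i(1+uy_i)}{(1-uy_i)(1-buy_i)^2}.
\label{e6}
\end{equation}

Put $w=1/u$ and $\Phi(w)=1-\sum_i2zy_i/(w-by_i)$. We write $\oint$ for $1/(2\pi i)$ times the integral around all poles. The solution for arbitrary weights and $N\geq1$ is
\begin{equation}
Z_N=\oint\frac{w^{N-1}dw}{z\Phi(w)},\qquad
W_N=\oint\frac{w^Ndw}{\Phi(w)^2}\sum_i\frac{2y_i(w+y_i)}{(w-y_i)(w-by_i)^2}.
\label{e7}
\end{equation}

We shall also use the transfer matrix form, familiar from ideal chain statistics \cite{f69},
\begin{equation}
Z_N=2v^{\rm T}T^{N-1}v,\qquad v_i=\sqrt{y_i},\qquad
T=b\,{\rm diag}(y_i)+2z\,vv^{\rm T}.
\label{e8}
\end{equation}
The matrix $T$ is symmetric with positive entries, and the nonzero zeros of $\Phi$ are among its eigenvalues. The function $\Phi$ has a unique zero $\mu>\max_iy_i$. The corresponding eigenvector $v_i/(\mu-by_i)$ is positive, so $\mu$ is the dominant eigenvalue. The residues at $\mu$ give
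\begin{equation}
\lim_{N\to\infty}\frac{\langle R^2\rangle_N}{N}
=\frac{\sum_i\sigma_i(\mu+y_i)/(\mu-y_i)}{\sum_i\sigma_i},
\qquad \sigma_i=\frac{y_i}{(\mu-by_i)^2}.
\label{e9}
\end{equation}

In the model of Ref.~\cite{sca00}, $s\geq1$ axes have weight $y$ and $t=d-s\geq1$ have weight $1$. Set $k_s=1+2z(s-1)$ and $k_t=1+2z(t-1)$. The integrands in Eq.~\ref{e7} may then be taken as $w^{N-1}A/P$ and $w^NH/P^2$, where
\begin{eqnarray}
P(w)&=&(w-yk_s)(w-k_t)-4z^2sty,\nonumber\\
A(w)&=&2sy(w-b)+2t(w-by),\label{e10}\\
H(w)&=&2sy\frac{(w+y)(w-b)^2}{w-y}+2t\frac{(w+1)(w-by)^2}{w-1}.\nonumber
\end{eqnarray}
The zeros of $P$ are
\begin{equation}
\mu_\pm=\frac{yk_s+k_t\pm\Delta}{2},\qquad
\Delta=\sqrt{(yk_s-k_t)^2+16z^2sty}.
\label{e11}
\end{equation}
Adding the residues at $\mu_\pm$, $y$ and $1$, we find
\begin{eqnarray}
Z_N&=&\frac{\mu_+^{N-1}A(\mu_+)-\mu_-^{N-1}A(\mu_-)}{\Delta},\label{e12}\\
W_N&=&\sum_\pm\frac{\mu_\pm^N}{\Delta^2}
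\left[\left(\frac{N}{\mu_\pm}\mp\frac{2}{\Delta}\right)H(\mu_\pm)+H'(\mu_\pm)\right]\nonumber\\
&&+\frac{sy^N}{z^2}\left[\frac{y-b}{(s-1)(y-b)+2zt}\right]^2
+\frac{t}{z^2}\left[\frac{1-by}{(t-1)(1-by)+2zsy}\right]^2 .
\label{e13}
\end{eqnarray}
When $\mu_-$ equals $0$, $1$ or $y$, these expressions are understood by continuity. For $y=1$ their ratio is $N(2+a)/a-2(1+a)[1-(1+a)^{-N}]/a^2$, with $a=(q-2)z$, which is the isotropic result of Ref.~\cite{sca00}.

\section{ASYMPTOTIC BEHAVIOR OF ALMOST RIGID CHAINS}
\label{s3}

The jump at $y=1$ is resolved by a second scaling variable. Let $N\to\infty$ with $\xi=2zN$ and $h=N(y-1)$ fixed. In the integrals we put $w=1+p/N$, with $p$ on a large fixed circle. After extraction of the powers of $N$, the integrands converge uniformly on this circle. Therefore $\langle R^2\rangle_N/N^2$ tends to
\begin{equation}
F(\xi,h)=\frac{\displaystyle 2\oint\frac{e^p\,dp}{Q(p)^2}
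\left[\frac{s(p+\xi)^2}{p-h}+\frac{t(p+\xi-h)^2}{p}\right]}
{\displaystyle\oint\frac{e^p\,dp}{Q(p)}\left[s(p+\xi)+t(p+\xi-h)\right]},
\label{e14}
\end{equation}
where $Q(p)=[p-h-(s-1)\xi][p-(t-1)\xi]-st\xi^2$. The denominator is the limit of $Z_N/2\geq t$, so it does not vanish. At $h=0$ we recover $F_0(x)$, with $x=(d-1)\xi=(q-2)zN$.

The term linear in $\xi$ comes from chains with one bend. If the bend is at step $\tau N$, then $1-R^2/N^2=2\tau(1-\tau)$. Summing over the two axes involved,
\begin{equation}
F(\xi,h)=1-\frac{\xi}{se^h+t}\left[\frac{s(s-1)e^h+t(t-1)}{3}
+4st\int_0^1\tau(1-\tau)e^{h\tau}d\tau\right]+O(\xi^2).
\label{e15}
\end{equation}
The three slopes found in Ref.~\cite{sca00} are the values of this smooth coefficient at $h=-\infty$, $0$ and $+\infty$.

Next we keep $y>1$ fixed; the case $y<1$ follows by exchanging $s$ with $t$ and $y$ with $1/y$. Let $z\to0$ and $N\to\infty$ with $N(\mu_+/y-1)\to X<\infty$. The poles $1$ and $\mu_-$ lie inside the circle $|w-1|=(y-1)/2$. They contribute $O([(y+1)/2]^N)$, which is negligible. Around the poles $y$ and $\mu_+$ we put $w=y(1+p/N)$ with $|p|=X+1$. Uniformly on this circle,
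\[
P\sim\frac{y(y-1)(p-X)}{N},\qquad A\sim2sy(y-1),\qquad H\sim\frac{4sy(y-1)^2N}{p}.
\]
Hence $Z_N\sim2sy^Ne^X$ and $W_N\sim4sy^NN^2\oint e^p\,dp/[p(p-X)^2]$, so that
\begin{equation}
\langle R^2\rangle_N/N^2\to F_0(X).
\label{e16}
\end{equation}
From $P(\mu_+)=0$ we have $\mu_+/y-1=2(s-1)z+4stz^2/(y-1)+O(z^3)$. The scaling variable is therefore
\begin{equation}
X=\left\{\begin{array}{ll}
2(s-1)zN&\mbox{if $s>1$},\\
4tz^2N/(y-1)&\mbox{if $s=1$}.
\end{array}\right.
\label{e17}
\end{equation}
With a single favored axis the crossover exponent is thus $\psi=1/2$. Such a chain loses its orientation through short excursions off that axis, and each excursion costs two bends.

\section{SELF-AVOIDING CHAINS ON THE HYPERCUBIC LATTICE}
\label{s4}

We now give the same weights to SAW's on ${\bf Z}^d$, and indicate their properties by a superscript $S$. Our only assumption on the weights is that
\begin{equation}
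\lambda_i(1/\mu)=\frac{2zy_i}{\mu-y_i}\leq\frac{M}{d},\qquad i=1,\ldots,d.
\label{e18}
\end{equation}
Since $f(1/\mu)=1$, this says that no axis takes more than a bounded multiple of its share of the rods.

The assumption is easy to check. If $s\geq2$ axes carry the largest weight $y_{\max}$, restricting the chains to these axes gives $\mu\geq y_{\max}[1+2z(s-1)]$, and so $\lambda_i(1/\mu)\leq1/(s-1)$. On the isotropic lattice Eq.~\ref{e18} thus holds with $M=2$ for all $z$. In the model of Ref.~\cite{sca00} it holds for all $y$ and all $z$ as soon as $s,t\geq1+d/M$.

Our main result is the following. {\em For each $M\geq1$ there are constants $d_0$ and $K$, depending only on $M$, such that for $d\geq d_0$, for any $z>0$ and weights obeying Eq.~\ref{e18}, and for every $N\geq1$,}
\begin{equation}
\left|\frac{\langle R^2\rangle^S_N}{\langle R^2\rangle_N}-1\right|\leq\frac{K}{d^2}.
\label{e19}
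\end{equation}
{\em Moreover, $\langle R^2\rangle^S_N/N$ converges as $N\to\infty$.} In particular the chain is diffusive at every stiffness, and its amplitude is given by Eq.~\ref{e9} within the same relative error.

In the proof, $C$ and $c$ denote positive constants which depend only on $M$ and may change from line to line, and $d$ is taken sufficiently large. The natural unit of length is
\begin{equation}
\ell=1+\frac{1}{zd}.
\label{e20}
\end{equation}

We begin with the expansion. A rod is a vector $r=\pm le_i$, $l\geq1$, with weight $D(r)=z(uy_i)^l$. Place arbitrary rods $r_1,\ldots,r_n$ head to tail. Let $U_{j,j+1}=1$ if rods $j$ and $j+1$ are parallel, that is, on the same axis. For $j'\geq j+2$, let $U_{jj'}=1$ if rod $j'$, deprived of its initial site, meets rod $j$. In all other cases $U=0$. The sequences with $\prod_{j<j'}(1-U_{jj'})=1$ are exactly the SAW's, cut at their bends. Let $G(R)$ be the total weight of those with displacement $R$, including a term $\delta_{0,R}$ for the empty sequence.

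Expanding the product gives a sum over graphs $\Gamma$ on $\{1,\ldots,n\}$. We call $\Gamma$ connected if each gap between consecutive integers is spanned by an edge, and define
\begin{equation}
J(r_1,\ldots,r_n)=\prod_jD(r_j)\sum_{\Gamma\ {\rm connected}}\;
\prod_{(j,j')\in\Gamma}(-U_{jj'}).
\label{e21}
\end{equation}
For $n=1$ this is just $D$. Any graph splits uniquely into consecutive connected pieces, and $U_{jj'}$ depends only on the rods $j,\ldots,j'$. Writing a hat for the sum with a factor $e^{ik\cdot R}$, we obtain
\begin{equation}
\hat G(k)\,[1-\hat J(k)]=1.
\label{e22}
\end{equation}
This holds as an identity of power series in $u$, and numerically whenever both series converge absolutely.

If only the $U_{j,j+1}$ are kept, the same construction describes the tree. We call the resulting weight $J^0$. It equals $(-1)^{n-1}\prod_jD(r_j)$ when all rods are parallel and vanishes otherwise, so $\hat J^0(0)=f(u)$. Note that $J=J^0$ for $n\leq2$.

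Let $u_0=1/\mu$, and let $u_S$ be the radius of convergence of $\hat G(0)=1+z\sum_NZ^S_Nu^N$. Since $y_{\max}^N\leq Z_N^S\leq Z_N$, we have $u_0\leq u_S\leq1/y_{\max}$. For $u<u_S$ define
\begin{equation}
E(k)=\sum_rD(r)(1-\cos k\cdot r),\qquad
B(u)=\max\left\{\frac{d}{M}\max_i\lambda_i,\ \sup_k|\hat G(k)|E(k)\right\}.
\label{e23}
\end{equation}
Following the continuity argument of Ref.~\cite{s87}, we show that $B(u)\leq3$ implies $B(u)\leq2$.

Suppose that $B(u)\leq3$. Then $uy_i\leq1-1/\bar\ell$, where $\bar\ell=1+3M/(2zd)$ lies between $\ell$ and $C\ell$. Since $2z(1-1/\bar\ell)=3M/(d\bar\ell)$,
\begin{equation}
D(\pm le_i)\leq\frac{C}{d\ell}\,e^{-cl/\ell}.
\label{e24}
\end{equation}
It follows that the sequences of $n$ parallel rods with $L$ bonds in all have total weight at most
\begin{equation}
C^nd^{1-n}\ell^{-1}e^{-cL/\ell}.
\label{e25}
\end{equation}
In appendix \ref{a1} we prove that $B(u)\leq3$ also implies
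\begin{eqnarray}
\sum_{n\geq3}\ \sum_{l_1+\cdots+l_n=L}|J|&\leq&\frac{C}{d^2\ell}\,(1+L/\ell)^{-4},\label{e26}\\
\sum_{n\geq2}\ \sum|J|\,(1-\cos k\cdot R)&\leq&\frac{C}{d}\,E(k),\label{e27}
\end{eqnarray}
where the inner sums run over sequences of $n$ rods. By Eq.~\ref{e25}, the bound \ref{e26} holds for $J^0$ as well.

Equations \ref{e22} and \ref{e27} now give
\[
\frac{1}{\hat G(k)}=\frac{1}{\hat G(0)}+\hat J(0)-\hat J(k)\geq\left(1-\frac Cd\right)E(k),
\]
so that $|\hat G|E\leq2$. Equation \ref{e26} gives
\begin{equation}
|\hat J(0)-f(u)|\leq C/d^2 .
\label{e28}
\end{equation}
As $\hat J(0)<1=f(u_0)$, we get $f(u)\leq f(u_0)+C/d^2$. Each term $\lambda_i/(1+\lambda_i)$ of $f$ increases with $u$, so none exceeds its value at $u_0$ by more than $C/d^2$. With Eq.~\ref{e18} this yields $\lambda_i\leq2M/d$, and hence $B(u)\leq2$.

The function $B$ is continuous on $[0,u_S)$ and $B(0)=0$. Therefore $B\leq2$ on the whole interval, and Eqs.~\ref{e24}--\ref{e26} and \ref{e28} extend to $u_S$ by continuity. The inequality $Z^S_{N+N'}\leq\max(1,z)Z^S_NZ^S_{N'}$ implies $Z_N^Su_S^N\geq1/\max(1,z)$. Thus $\hat G(0)$ diverges as $u\to u_S$, and $\hat J(0)=1$ at $u_S$.

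It remains to locate $u_S$. For $u_0\leq u\leq u_S$ we have $\sum_i\lambda_i\geq1$, hence $\sum_i\lambda_i^2\geq1/d$, and also $\lambda_i\leq2M/d$. Consequently
\begin{equation}
c\ell\leq uf'(u)=\sum_i\frac{\lambda_i+\lambda_i^2/2z}{(1+\lambda_i)^2}\leq C\ell .
\label{e29}
\end{equation}
Equation \ref{e28} at $u_S$ reads $f(u_S)-f(u_0)\leq C/d^2$, and so
\begin{equation}
0\leq\ln\frac{u_S}{u_0}\leq\frac{C}{d^2\ell}.
\label{e30}
\end{equation}
Appendix \ref{a2} converts these estimates into the statements at fixed $N$, which completes the proof.

The power of $d$ in Eq.~\ref{e19} cannot be improved. Take $z=y_i=1$ and $N=4$. Among the $2d(2d-1)^3$ walks without immediate returns, self-avoidance removes only the $2d(2d-2)$ squares, which have $R=0$. The ratio in Eq.~\ref{e19} is then
\begin{equation}
\left[1-\frac{2d-2}{(2d-1)^3}\right]^{-1}=1+\frac{1}{4d^2}+O(d^{-3}).
\label{e31}
\end{equation}
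Some restriction like Eq.~\ref{e18} is also necessary. For $s=2$ and $y\to\infty$ the chain becomes planar, and at $z=1$, $N=4$ the ratio tends to $27/25$ in every dimension.

\section{CONCLUSION}
\label{s5}

The mean square end-to-end distance on the anisotropic Bethe lattice is given for all $N$ by Eq.~\ref{e7}, and for two weights by the elementary expressions \ref{e12} and \ref{e13}. The discontinuity reported in Ref.~\cite{sca00} is a smooth crossover of width $1/N$ in $y$. At fixed $y\neq1$ the Kratky--Porod function reappears, in the variable of Eq.~\ref{e17}.

Equation \ref{e19} turns the Bethe lattice calculation into a controlled approximation for self-avoiding polymers. Because the bound is uniform, it survives the scaling limits of section \ref{s3} whenever Eq.~\ref{e18} holds along them. The functions found there are then those of the SAW, within a relative error $K/d^2$.

We have not computed $d_0$, and our estimates would make it large. Nothing is claimed for SAW's in $d\leq4$, where the ratio in Eq.~\ref{e19} is expected to diverge with $N$. The regime with $\psi=1/2$ violates Eq.~\ref{e18}, so it is established here only for the tree and for walks without immediate returns.

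\appendix
\section{DERIVATION OF THE BOUNDS ON $J$}
\label{a1}

Throughout this appendix $u<u_S$ and $B(u)\leq3$. Let $\tilde D(r)=(1+l/\ell)^4D(r)$. By Eq.~\ref{e24}, $\tilde D(r)\leq C/(d\ell)$, and $\tilde D$ has mass at most $C/d$ on each axis.

\subsection{Weight of a plane}

For a function $V\geq0$ on ${\bf Z}^d$, let $\|V\|$ be the supremum of its sums over the translates of the coordinate planes ${\bf Z}e_i+{\bf Z}e_{i'}$. For convolutions, $\|V*V'\|\leq\|V\|\sum V'$. Also $\|\tilde D\|\leq C/d$, since a plane contains rod vectors from at most two axes. With ${\cal G}=G^{*6}$, we claim that
\begin{equation}
\|{\cal G}-\delta\|+\|\tilde D*{\cal G}\|\leq\frac Cd,\qquad
\|\tilde D^{*4}*{\cal G}\|\leq\frac{C}{d^2}.
\label{ea1}
\end{equation}
Since $G\geq\delta$, the same bounds then hold for lower convolution powers of $G$.

By Fourier inversion, the sum of $V$ over a plane with axes $i,i'$ is at most the average of $|\hat V(k)|$, taken with $k_i=k_{i'}=0$ and the other components uniform in $[-\pi,\pi]$. Under this average the transform of $\tilde D$ is a sum of $d$ independent terms bounded by $C/d$, all but two of which have mean zero. Its fourth and eighth moments are therefore at most $C/d^2$ and $C/d^4$.

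The average of $|\hat G|^{12}$ is at most $C$. Indeed, if $\sum_j\lambda_j\leq1/2$ then $|\hat G|\leq2$. Otherwise at least $d/(12M)$ axes have $\lambda_j\geq1/(4d)$, and we use $|\hat G|\leq3/E$ together with
\begin{equation}
E(k)=\sum_j\lambda_j\frac{(1+uy_j)(1-\cos k_j)}{|1-uy_je^{ik_j}|^2}
\geq\frac{1}{\pi^2}\sum_j\lambda_jk_j^2 .
\label{ea2}
\end{equation}
From those axes, omitting $i$ and $i'$, form at least $cd$ disjoint groups of $25$. Then $E(k)$ is at least $c$ times the mean, over the groups, of the squared norm of $k$ within a group. By convexity the average of $E^{-12}$ is at most $C\int_{[-\pi,\pi]^{25}}|k|^{-24}dk$, which is finite.

The Schwarz inequality now gives the second bound in Eq.~\ref{ea1}, and also $\|\tilde D^{*2}*{\cal G}\|\leq C/d$. Removing the first rod of a SAW shows that $G\leq\delta+D*G$, whence ${\cal G}\leq\delta+6\tilde D*{\cal G}$. Therefore $\tilde D*{\cal G}\leq\tilde D+6\tilde D^{*2}*{\cal G}$, and the first bound follows.

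\subsection{Laces and blocks}

We use the resummation of Brydges and Spencer \cite{bs85}, with the notion of connectivity used for lattice trees \cite{hs90}. Given a connected graph $\Gamma$ with $n\geq2$, put $\beta_0=1$ and
\[
\beta_p=\max\{j':(j,j')\in\Gamma,\ j\leq\beta_{p-1}\},\qquad
\alpha_p=\min\{j:(j,\beta_p)\in\Gamma\},
\]
until $\beta_m=n$. The $m$ edges $(\alpha_p,\beta_p)$ form the lace of $\Gamma$. They satisfy $\alpha_1=1$ and $\beta_{p-1}<\alpha_{p+1}\leq\beta_p$.

A further edge is called compatible if its addition changes none of these maxima and minima. The graphs with a given lace consist of that lace and any set of compatible edges. Summing over these sets,
\begin{equation}
|J|\leq\prod_jD(r_j)\sum_{\rm laces}\ \prod_{p=1}^mU_{\alpha_p\beta_p}
\prod_{\rm compatible}(1-U_{jj'}).
\label{ea3}
\end{equation}

The rods $\beta_{p-1}+1,\ldots,\beta_p$ form the $p$th {\em block}. We distinguish the rods at the ends of lace edges, and up to four further rods specified below. Each distinguished rod is given the weight $\tilde D\geq D$. Before its last rod, a block then has at most five distinguished rods and six stretches, possibly empty, of other rods. There is a bounded number of such patterns per block.

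Edges inside a stretch are compatible. We keep their factors $1-U$ and bound the other such factors by $1$, so that each stretch sums to $G$. We also weaken the condition $U_{\alpha_p\beta_p}=1$. We require only that rod $\beta_p$, without its initial site, meet the infinite line $\Lambda$ containing rod $\alpha_p$. This line is fixed by the rods preceding the block.

For any $\Lambda$, the block has total weight at most $C/d$. There are two cases.

(i) The block has a single rod. If it starts on $\Lambda$ it must be parallel to $\Lambda$, and if it starts elsewhere at most one axis leads to $\Lambda$. The weight is at most $C/d$.

(ii) The block has several rods. The displacement before the last rod has a weight $V$ bounded by $G-\delta$, or by $\tilde D^{*j}*G^{*(j+1)}$ with $1\leq j\leq5$. Hence $\|V\|\leq C/d$. For a last rod on axis $i$, its starting point must lie in $\Lambda+{\bf Z}e_i$, which is contained in a plane. The weight is at most $\|V\|\sum\tilde D\leq C/d$.

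Summing the blocks from the last to the first gives at most $(C/d)^m$, whatever the first rod is.

\subsection{Proof of Eq.~\ref{e26}}

We multiply Eq.~\ref{ea3} by
\[
(1+L/\ell)^4\leq5^4(1+l_1/\ell)^4\sum_{I}\prod_{j\in I}(1+l_j/\ell)^4,
\]
where $I$ runs over the subsets of $\{2,\ldots,n\}$ with at most four elements. The rods in $I$ are the further distinguished rods.

Put the origin at the end of the first rod. The weakened conditions then do not involve $l_1$. At fixed $L$, the length $l_1$ is determined by the other rods. The first rod thus contributes at most $C/(d\ell)$ for each of its $2d$ directions, and the other rods may be summed freely. The laces with $m\geq2$ give at most $(C/\ell)\sum_{m\geq2}(C/d)^m\leq C/(d^2\ell)$.

For $m=1$ and $n\geq3$ we need an extra factor $1/d$. All edges other than $(1,n)$ are now compatible, so consecutive rods are perpendicular. This excludes $n=3$, since rods $1$ and $3$ would lie in distinct parallel hyperplanes. Let $i,i'$ be the axes of the first and last rods. The displacement of the $n-2$ middle rods must lie in ${\bf Z}e_i+{\bf Z}e_{i'}$.

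If there are two middle rods, both have their axes in $\{i,i'\}$, and their weight is at most $C/d^2$. If there are three, the central one has its axis in $\{i,i'\}$. The other two are then parallel or also have their axes in $\{i,i'\}$, and the weight is again at most $C/d^2$. If there are four or more, we distinguish the first four of them in addition to those in $I$. At most five stretches remain, and the weight is at most $C\|\tilde D^{*4}*{\cal G}\|\leq C/d^2$. The first and last rods supply the factor $C/\ell$, and Eq.~\ref{e26} is proved.

\subsection{Proof of Eq.~\ref{e27}}

Subadditivity of $|\sin|$ and the Schwarz inequality give
\[
1-\cos k\cdot R\leq n\sum_j(1-\cos k\cdot r_j).
\]
We account for the factor $n$ by distinguishing one arbitrary rod. We also distinguish the rod $j$, which gets the exceptional weight $D(r)(1-\cos k\cdot r)$, of total mass $E(k)$.

A block containing the exceptional rod weighs at most $CE(k)$, because $\|{\cal G}\|\leq C$. Every other block still gives $C/d$. The laces with $m\geq2$ therefore contribute at most $CE(k)\sum_{m\geq2}(C/d)^{m-1}\leq CE(k)/d$.

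For $m=1$ and $n=2$, the other rod is parallel to the exceptional one, which gives $CE(k)/d$. For $m=1$ and $n\geq4$, we also distinguish the first two middle rods. At least one of them is not exceptional, so the contribution is at most $CE(k)\|\tilde D*{\cal G}\|\leq CE(k)/d$. This proves Eq.~\ref{e27}.

\section{COMPARISON AT A FIXED NUMBER OF STEPS}
\label{a2}

Here $\eta=d^{-2}$, sequences are indexed by the number of bonds, and $*$ is the convolution of sequences. Let $g_N=zZ_Nu_0^N$ and $g^S_N=zZ^S_Nu_S^N$, with $g_0=g_0^S=1$. Let $f_N$ and $\phi_N$ be the sums of $J^0$ and of $R^2J^0$, at $u_0$, over the rod sequences with $N$ bonds. Define $f^S_N$ and $\phi^S_N$ in the same way from $J$ at $u_S$. Then $\sum f_N=\sum f_N^S=1$.

The decomposition into connected pieces gives
\begin{equation}
g=\delta+f*g,\qquad g_N\langle R^2\rangle_N=(\phi*g*g)_N ,
\label{eb1}
\end{equation}
and the same relations with superscripts $S$. Cross terms in $R^2$ vanish because each piece is symmetric under inversion.

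We first compare the inputs of these relations. At the common fugacity $u_S$, the terms with one or two rods agree, and the others obey Eq.~\ref{e26}. Passing from $u_S$ to $u_0$ multiplies $J^0$ by $1+O(\eta N/\ell)$, by Eq.~\ref{e30}. Using Eq.~\ref{e25} and $R^2\leq N^2$, we get
\begin{equation}
|f_N^S-f_N|\leq\frac{C\eta}{\ell}(1+N/\ell)^{-4},\qquad
|\phi^S_N-\phi_N|\leq C\eta\,\omega_N,\qquad|\phi_N|\leq C\omega_N,
\label{eb2}
\end{equation}
where $\omega_N=N^2\ell^{-1}(1+N/\ell)^{-4}$.

Next we need some properties of the tree. By Eq.~\ref{e8}, $g_N=\sum_\theta a_\theta\theta^{N-1}$ for $N\geq1$, where $\theta$ runs over the eigenvalues of $u_0T$ and $a_\theta\geq0$. Equation \ref{e24} gives $\sum a_\theta=g_1\leq C/\ell$. Since $T\geq-2zy_{\max}$, all $\theta$ lie in $[-M/d,1]$. The coefficient of $\theta=1$ is $1/[u_0f'(u_0)]\geq c/\ell$, by Eqs.~\ref{e5} and \ref{e29}. The negative eigenvalues lower $g_N$ by at most $Mg_1/d$, and $\sum_{N\geq1}|\theta^N-\theta^{N-1}|\leq3$ for each $\theta$. Thus
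\begin{equation}
\frac c\ell\leq g_N\leq\frac C\ell\quad(N\geq1),\qquad
\sum_{N\geq1}|g_{N+1}-g_N|\leq\frac C\ell .
\label{eb3}
\end{equation}

On the tree, the probability of a bend after step $j$ is at most $g_jg_{N-j}/g_N\leq C/\ell$. The mean number of rods is therefore at most $1+CN/\ell$. A chain of $n$ rods has $R^2=\sum l_j^2\geq N^2/n$, so by convexity
\begin{equation}
g_N\langle R^2\rangle_N\geq\frac{cN^2}{\ell+N}.
\label{eb4}
\end{equation}

We can now compare the partition functions. Put $\kappa=(f^S-f)*g$ and $\zeta_N=\sum_{j\leq N}(f_j^S-f_j)$. Since $f^S-f$ has total sum zero, Eq.~\ref{eb2} gives $|\zeta_N|\leq C\eta(1+N/\ell)^{-3}$. Write $g=\delta+\gamma$, and let $\nabla\gamma$ be the sequence of increments of $\gamma$. Then
\[
\kappa=(f^S-f)+\zeta*\nabla\gamma ,
\]
and $\sum|\nabla\gamma|\leq C/\ell$ by Eq.~\ref{eb3}. Hence
\begin{equation}
\sum_N|\kappa_N|\leq C\eta,\qquad\sup_N|\kappa_N|\leq C\eta/\ell .
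\label{eb5}
\end{equation}
For large $d$ the sequence $\kappa'=\sum_{j\geq1}\kappa^{*j}$ obeys the same bounds. From $\delta-f^S=(\delta-f)*(\delta-\kappa)$ we obtain $g^S=g+\kappa'+\gamma*\kappa'$. Together with Eq.~\ref{eb3}, this gives
\begin{equation}
|g^S_N-g_N|\leq C\eta\,g_N\qquad\mbox{for all }N.
\label{eb6}
\end{equation}

For the second moments we use $(g*g)_N\leq\delta_{N,0}+C(\ell+N)/\ell^2$ and $\sum_{j\leq N}\omega_j\leq C\min(N^3/\ell,\ell^2)$. Equations \ref{eb2} and \ref{eb6} yield
\begin{equation}
|(\phi^S*g^S*g^S-\phi*g*g)_N|
\leq C\eta\Big[\omega_N+\frac{\ell+N}{\ell^2}\sum_{j\leq N}\omega_j\Big]
\leq\frac{C\eta N^2}{\ell+N}.
\label{eb7}
\end{equation}
By Eqs.~\ref{eb1} and \ref{eb4}, $g_N^S\langle R^2\rangle_N^S$ differs from $g_N\langle R^2\rangle_N$ by a relative error of at most $C\eta$. Combining this with Eq.~\ref{eb6} proves Eq.~\ref{e19}.

Finally, $g_N$ converges and $\kappa'$ is summable, so $g_N^S$ converges to a limit $g^S_\infty$, which is positive by Eqs.~\ref{eb3} and \ref{eb6}. The sequence $\phi^S$ is absolutely summable. Dominated convergence in Eq.~\ref{eb1} then gives $\langle R^2\rangle_N^S/N\to g_\infty^S\sum_j\phi_j^S$.

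\end{document}
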